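\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\twr}{twr}
\newcommand{\R}{\mathbb{R}}

\title{An elementary proof of the semi-algebraic Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Conlon, Fox, Pach, Sudakov, and Suk proved that the Ramsey numbers of $k$-ary semi-algebraic relations of bounded complexity are at most a tower of height $k-1$. Their proof quotes the Milnor--Thom theorem and the case $k=2$, which Alon, Pach, Pinchasi, Radoi\v{c}i\'c, and Sharir had derived from the Yao--Yao partition theorem. We give a short proof of the whole result, including the case $k=2$, from the pigeonhole principle. All of the geometry is replaced by one operation, the subtraction of a well-chosen row of a matrix from other rows. We also give a short proof of the matching lower bound which does not use the stepping-up lemma.
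\end{abstract}

\section{Introduction}

{\bf Background and motivation.}
Let $R_k(n)$ be the least $N$ such that, however the $k$-subsets of an $N$-set are split into two colors, some $n$ elements have all their $k$-subsets in one color. Put $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. Erd\H{o}s and Rado \cite{ER} proved that $R_k(n)\le \twr_k(O(n))$ for fixed $k$. Colorings that come from geometry tend to behave better. In the theorems of Erd\H{o}s and Szekeres \cite{ES} on monotone subsequences ($k=2$) and convex polygons ($k=3$), for example, the truth lies one exponential below this estimate. Conlon, Fox, Pach, Sudakov, and Suk \cite{CFPSS} showed that an exponential is saved whenever the coloring is given by a bounded number of polynomial inequalities of bounded degree. The purpose of this note is to prove their theorem from first principles.

\medskip

\noindent
{\bf Ramsey numbers for semi-algebraic relations.}
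For a finite ordered set $P$ of points in $\R^d$, let $\binom Pk$ denote the set of $k$-tuples of distinct points of $P$ listed in order. A relation $E\subset\binom Pk$ is \emph{semi-algebraic of complexity at most $t$} if there are real polynomials $f_1,\dots,f_t$ in $kd$ variables, each of degree at most $t$, and a Boolean function $\Phi$ such that
$$E=\left\{T\in\binom Pk:\ \Phi\big(f_1(T)\ge0,\dots,f_t(T)\ge0\big)=1\right\}.$$
(In \cite{CFPSS} the number of variables is also required to be at most $t$. Both theorems below remain true under that convention.) A subset $H\subset P$ is \emph{homogeneous} if $\binom Hk$ is contained in $E$ or disjoint from $E$. Let $R_k^{d,t}(n)$ be the least $N$ for which every such relation on $N$ points has a homogeneous subset of size $n$. The main theorem of \cite{CFPSS} reads as follows.

\begin{theorem}\label{main}
For all $k\ge2$ and $d,t\ge1$, there is a constant $c=c(d,k,t)$ such that, for every $n\geq 1$,
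$$R_k^{d,t}(n)\le\twr_{k-1}(n^{c}).$$
\end{theorem}

The proof in \cite{CFPSS} combines the Erd\H{o}s--Rado argument with the Milnor--Thom theorem to lower $k$ one step at a time. The saving of an exponential comes entirely from the base case $k=2$, which is quoted from Alon, Pach, Pinchasi, Radoi\v{c}i\'c, and Sharir \cite{APPRS}. That case rests on the fact that a real matrix of bounded rank has a submatrix of constant sign occupying a constant fraction of the rows and of the columns. This fact has been proved by means of the Yao--Yao partition \cite{APPRS,YY}, hyperplane cuttings \cite{FPS}, Forster's isotropic position \cite{HHPTZ}, and polynomial partitioning \cite{TY}. The case $k=2$ also follows from the Erd\H{o}s--Hajnal property of graphs of bounded VC-dimension, established by Nguyen, Scott, and Seymour \cite{NSS}.

Our main contribution is Lemma \ref{row}, which obtains the submatrix by a direct induction on the rank and needs none of these tools. We have not seen this argument elsewhere. The remaining steps are standard, and we prove them in full. The Milnor--Thom theorem affects only the value of $c$, so we can do without it as well.

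It was also shown in \cite{CFPSS} that the height of the tower cannot be reduced. We give a short, independent proof of this too, in the following form.

\begin{theorem}\label{main2}
For every $k\ge2$, there is $t=t(k)$ such that, for every $n\ge5k+15$,
$$R_k^{k-1,t}(n)\ge\twr_{k-1}(n/5).$$
\end{theorem}

\noindent
Some restriction on $n$ is implicit in any bound of this kind, since $R_k^{d,t}(n)=n$ for $n\le k$. The construction in \cite{CFPSS} realizes the Erd\H{o}s--Hajnal stepping-up lemma in dimension exponential in $k$. Eli\'a\v{s}, Matou\v{s}ek, Rold\'an-Pensado, and Safernov\'a \cite{EMRS} simplified it and reduced the dimension to $k-3$ for $k\ge4$. We use a signed version of their construction, for which the stepping-up lemma is not needed.

\medskip

\noindent
{\bf Organization.}
Section \ref{upper} contains the complete proof of Theorem \ref{main}, and Section \ref{lower} that of Theorem \ref{main2}. A few remarks follow in Section \ref{remarks}.

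\section{Upper bounds}\label{upper}

\subsection{Subtracting a row}

Let $X$ and $Y$ be finite non-empty sets. We regard a function $f:X\times Y\to\R$ as a matrix with rows $X$ and columns $Y$. It has rank at most $m$ exactly when it can be written as
$$f(x,y)=\sum_{i=1}^m u_i(x)v_i(y).$$

The idea is as follows. If $u_m$ is constant, then subtracting any one row from all the rows removes the last term of this sum. In the columns where the subtracted row is non-negative, the entries can only go down, so it is enough to find a non-negative submatrix after the subtraction. We therefore want a row which, in many columns, is non-negative but no larger than many other entries. Averaging provides one.

The scaling and subtraction are those of Fourier--Motzkin elimination. For the related problem of finding an all-zero submatrix, an elementary probabilistic argument was given by Singer and Sudan \cite{SS}.

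\begin{lemma}\label{row}
Let $s>0$ be real, and let $f:X\times Y\to\R$ have rank at most $m$. If every column has at least $6^ms$ non-negative entries, then there are $A\subset X$ and $B\subset Y$ such that $f\ge0$ on $A\times B$ and
$$|A|\ge s,\qquad |B|\ge\left(\frac{s}{|X|}\right)^m|Y|.$$
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, then $f=0$ and we take $A=X$ and $B=Y$. Let $m\ge1$. Multiplying a row by a positive number changes no signs, so we may assume that $u_m(x)\in\{-1,0,1\}$ for every row $x$. Call this number the \emph{type} of the row.

In each column, choose a type whose rows contain at least $2\cdot6^{m-1}s$ of the non-negative entries of that column. Sort these entries, breaking ties arbitrarily, and mark the smaller half of them, rounding up. Then every column has at least $s$ marks. Moreover, if the entry $(w,y)$ is marked, then
\begin{equation}\label{marked}
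f(x,y)\ge f(w,y)\ge0\quad\text{for at least $6^{m-1}s$ rows $x$ of the same type as $w$,}
\end{equation}
where $x=w$ is counted.

By averaging, some row $w$ has at least $s|Y|/|X|$ marks. Let $Y'$ be the set of columns of these marks, and let $X'$ be the set of rows of the same type as $w$. On $X'\times Y'$, the matrix
$$g(x,y)=f(x,y)-f(w,y)=\sum_{i=1}^{m-1}\big(u_i(x)-u_i(w)\big)v_i(y)$$
has rank at most $m-1$. By (\ref{marked}), it satisfies $g\le f$ and has at least $6^{m-1}s$ non-negative entries in every column. The induction hypothesis gives $A\subset X'$ and $B\subset Y'$ such that $f\ge g\ge0$ on $A\times B$, with $|A|\ge s$ and $|B|\ge(s/|X'|)^{m-1}|Y'|\ge(s/|X|)^m|Y|$.
\end{proof}

\subsection{Base case $k=2$}

For the rest of this section, set
$$m=\binom{d+t}{d},\qquad a=3t(m+1)^2+2.$$
If $f(x,y)$ is a polynomial of degree at most $t$ in $x,y\in\R^d$, then collecting its terms according to the $m$ monomials in $x$ shows that it has rank at most $m$ on any $X\times Y$. This linearization, and the passage from submatrices to homogeneous sets, are essentially as in \cite{APPRS}.

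\begin{lemma}\label{graphs}
$R_2^{d,t}(n)\le n^{2a}$.
\end{lemma}

\begin{proof}
Let $E\subset\binom P2$ be defined by $f_1,\dots,f_t$. As $P$ is finite, we may add a small positive constant to each $f_i$ so that $E$ is unchanged and no $f_i$ vanishes at a point of $P\times P$.

Let $X,Y\subset P$ be non-empty, and fix $i$. For one of the matrices $f_i$ and $-f_i$ on $X\times Y$, at least half of the columns have at least $|X|/2$ positive entries. Apply Lemma \ref{row} to these columns with $s=|X|/(2\cdot6^m)$. We find that $f_i$ has constant sign on a submatrix which keeps at least a $(2\cdot6^m)^{-1}$ fraction of $X$ and at least a $\frac12(2\cdot6^m)^{-m}$ fraction of $Y$. Both fractions are at least $\epsilon=8^{-(m+1)^2}$.

For non-empty $S\subset P$, let $\omega(S)$ and $\alpha(S)$ be the clique number and the independence number of the graph induced by $E$ on $S$. We show by induction on $|S|$ that
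\begin{equation}\label{product}
\alpha(S)\,\omega(S)\ge|S|^{1/a}.
\end{equation}
This is clear if $|S|=1$. Otherwise, let $X$ consist of the first $\lfloor|S|/2\rfloor$ points of $S$, and let $Y=S\setminus X$. Shrink $X$ and $Y$ as above for $f_1,\dots,f_t$ in turn. This leaves sets $A\subset X$ and $B\subset Y$, each of size at least $\epsilon^t|S|/4=2^{-a}|S|$, such that every $f_i$ has constant sign on $A\times B$. Thus $A\times B$ is contained in $E$ or disjoint from $E$. In the first case $\omega(S)\ge\omega(A)+\omega(B)$, and so
$$\alpha(S)\,\omega(S)\ge\alpha(A)\,\omega(A)+\alpha(B)\,\omega(B)\ge2\left(2^{-a}|S|\right)^{1/a}=|S|^{1/a}.$$
In the second case, exchange the roles of $\alpha$ and $\omega$. This proves (\ref{product}). If $|P|=n^{2a}$, it follows that $\alpha(P)\ge n$ or $\omega(P)\ge n$.
\end{proof}

\subsection{Stepping down}

The last step is the greedy argument of Erd\H{o}s and Rado \cite{ER} in its crudest form, together with the observation from \cite{CFPSS} that fixing one argument of a relation does not raise its complexity.

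\begin{lemma}\label{down}
If $k\ge3$ and $M=R_{k-1}^{d,t}(n)$, then $R_k^{d,t}(n)\le2^{M^k}$.
\end{lemma}

\begin{proof}
Put $K=2^{M^{k-1}}$. Let $|P|=K^M=2^{M^k}$, and let $E\subset\binom Pk$ have complexity at most $t$. Starting from $S_0=P$, do the following for $r=1,\dots,M$. Let $q_r$ be the first point of $S_{r-1}$. Classify the other points $x\in S_{r-1}$ according to which tuples $T\in\binom{\{q_1,\dots,q_r\}}{k-1}$ satisfy $(T,x)\in E$, and let $S_r$ be a largest class. There are at most $K$ classes, so inductively $|S_r|\ge\lceil(K^{M-r+1}-1)/K\rceil=K^{M-r}$, and the process can be completed.

Let $Q=\{q_1,\dots,q_M\}$. Substituting $q_M$ for the last argument of each polynomial defining $E$ gives a relation $E'\subset\binom Q{k-1}$ of complexity at most $t$. If $(T,q)\in\binom Qk$ and $q_r$ is the last point of $T$, then $q$ and $q_M$ both lie in $S_r$. Hence
$$(T,q)\in E\iff(T,q_M)\in E\iff T\in E'.$$
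By the choice of $M$, some $n$ points of $Q$ are homogeneous for $E'$, and therefore for $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $k$ that $c=k!\,a$ works. We may assume that $n\ge2$. The case $k=2$ is Lemma \ref{graphs}. Since $(2^y)^k\le2^{y^k}$ for $y\ge2$, induction on $j$ gives $\twr_j(x)^k\le\twr_j(x^k)$ for $x\ge2$. For $k\ge3$, the number $M$ in Lemma \ref{down} therefore satisfies
$$M^k\le\twr_{k-2}\big(n^{(k-1)!\,a}\big)^k\le\twr_{k-2}\big(n^{k!\,a}\big),$$
and so $R_k^{d,t}(n)\le2^{M^k}\le\twr_{k-1}(n^{k!\,a})$.
\end{proof}

\section{Lower bounds}\label{lower}

In the usual stepping-up construction, a sequence of binary strings is replaced by the sequence of the most significant positions at which consecutive strings differ. The new sequence need not be monotone, so extra coloring rules are introduced for its local extrema. We avoid these rules by proving a statement about all \emph{walks}, that is, sequences in which consecutive terms are distinct. If one records the value of the differing digit along with its position, then walks are sent to walks. This is the color reduction of Cole and Vishkin \cite{CV}. Related colorings of shift graphs have been used for ordinary Ramsey numbers in \cite{DLR,PRW}.

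The point sets and the iterated difference quotients below are adapted from \cite{EMRS}. The one essential change is the absolute value in the denominator, which makes the quotient remember the digit.

For points $x=(\xi,x')$ and $y=(\eta,y')$ with distinct first coordinates $\xi$ and $\eta$, let
$$\sigma(x,y)=\frac{y'-x'}{|\eta-\xi|}.$$
Define a real function $F_k$ of $k$ points in $\R^{k-1}$ by $F_2(x_1,x_2)=x_2-x_1$ and
$$F_{k+1}(x_1,\dots,x_{k+1})=F_k\big(\sigma(x_1,x_2),\dots,\sigma(x_k,x_{k+1})\big).$$
It is defined and continuous on the open set where no denominator vanishes. By splitting into cases according to the signs inside the absolute values and clearing denominators, we can write the condition ``$F_k$ is defined and positive'' as a fixed Boolean combination of polynomial inequalities. Its complexity $t$ depends only on $k$.

\begin{lemma}\label{walks}
For all integers $k,h\ge2$, there is a finite set $P_k\subset\R^{k-1}\setminus\{0\}$ with $P_k=-P_k$ and $|P_k|\ge4\twr_{k-1}(h)$ such that
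\begin{enumerate}
\item[(i)] $F_k$ is defined and non-zero on every walk in $P_k$ with $k$ terms, and
\item[(ii)] in every walk in $P_k$ with $4h+k$ terms, $F_k$ takes both signs on the blocks of $k$ consecutive terms.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=2$, take $P_2=\{\pm1,\dots,\pm2h\}$. Then (i) is clear, and (ii) holds because a strictly monotone sequence in $P_2$ has at most $4h$ terms.

Suppose that $P_k=\{\pm p_1,\dots,\pm p_N\}$ has been constructed, where $|P_k|=2N$. For a large $L$, let $P_{k+1}$ consist of the points
$$q(u)=\sum_{i=1}^Nu_iL^i\,(1,p_i)\in\R^k,\qquad u\in\{-1,1\}^N.$$
For $L\ge2$, their first coordinates are distinct and non-zero, and $q(-u)=-q(u)$. Since $N\ge2\twr_{k-1}(h)\ge\twr_{k-1}(h)+2$, we have $|P_{k+1}|=2^N\ge4\twr_k(h)$.

For $u\ne v$, let $i$ be the largest index with $u_i\ne v_i$, and put $\delta(u,v)=v_ip_i\in P_k$. Then $q(v)-q(u)=2v_iL^i(1,p_i)+O(L^{i-1})$, and so
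\begin{equation}\label{limit}
\sigma\big(q(u),q(v)\big)\to\delta(u,v)\qquad\text{as }L\to\infty.
\end{equation}
If $u\ne v$ and $v\ne w$, then $\delta(u,v)\ne\delta(v,w)$. Indeed, either the two indices are different, or both equal $i$, in which case $w_i=-v_i$. Hence applying $\delta$ to the consecutive pairs of a walk in $\{-1,1\}^N$ gives a walk in $P_k$ with one term fewer.

There are finitely many walks $u^1,\dots,u^{k+1}$ in $\{-1,1\}^N$. By (\ref{limit}), property (i) of $P_k$, and continuity, we can fix $L$ so large that, for each of them, $F_{k+1}\big(q(u^1),\dots,q(u^{k+1})\big)$ is defined and has the same non-zero sign as $F_k\big(\delta(u^1,u^2),\dots,\delta(u^k,u^{k+1})\big)$. This gives (i). It also shows that the signs of $F_{k+1}$ along a walk in $P_{k+1}$ with $4h+k+1$ terms are the signs of $F_k$ along a walk in $P_k$ with $4h+k$ terms, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
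Let $h=\lfloor(n-k)/4\rfloor$. As $n\ge5k+15$, we have $h\ge n/5\ge2$. Order $P_k$ arbitrarily, and let $E$ consist of the tuples in $\binom{P_k}{k}$ on which $F_k>0$. Any $n\ge4h+k$ points of $P_k$, listed in order, form a walk, so by (ii) they are not homogeneous. Thus $R_k^{k-1,t}(n)>|P_k|\ge\twr_{k-1}(n/5)$.
\end{proof}

\section{Concluding remarks}\label{remarks}

1. The heavier tools do give better constants. The exponent in Lemma \ref{graphs} is $O(tm^2)$, whereas the Yao--Yao partition gives $O(tm)$, and much sharper estimates are due to Tidor and Yu \cite{TY}. Likewise, the Milnor--Thom theorem improves $2^{M^k}$ in Lemma \ref{down} to $2^{O(M\log M)}$ \cite{CFPSS}. In Theorem \ref{main}, these gains change only the value of $c$.

\medskip

\noindent
2. Lemma \ref{row} also yields a density statement with polynomial dependence on the density, of the kind obtained from cuttings in \cite{FPS}. Suppose that a $\rho$ fraction of the entries of a matrix of rank at most $m$ are non-negative, where $\rho>0$, and put $\gamma=\rho/(2\cdot6^m)$. At least $\rho|Y|/2$ columns have at least $\rho|X|/2$ non-negative entries. Applying the lemma to them with $s=\gamma|X|$ gives a non-negative submatrix with at least $\gamma|X|$ rows and at least $\gamma^{m+1}|Y|$ columns.

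\end{document}
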